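\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title[Algebraic integrability by counting poles]
{Algebraic integrability of the $q$-Lam\'e operator by counting poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Felder and Varchenko proved that the centralizer of the two-body
Ruijsenaars operator, with integer coupling and irrational step, is the
coordinate ring of a curve $Y^2=P(X^2)$. We give a short proof of this
theorem, based on the poles of two coefficients of the powers of the
operator. It requires no eigenfunctions, no addition formula for theta
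functions and no formula for a commuting operator.
\end{abstract}
\maketitle

\section{Introduction}
This note concerns the $q$-Lam\'e operator
\[
L\psi(\lambda)=
\frac{\theta(\lambda-\gamma m)}{\theta(\lambda)}\,\psi(\lambda+\gamma)+
\frac{\theta(\lambda+\gamma m)}{\theta(\lambda)}\,\psi(\lambda-\gamma),
\]
acting on meromorphic functions of $\lambda\in\C$. The coupling $m\geq0$
is an integer, the step $\gamma\in\R-\Q$ is irrational, and
\[
\theta(z)=-\sum_{j\in\Z+\frac12}e^{\pi ij^2\tau+2\pi ij(z+\frac12)},
\qquad \operatorname{Im}\tau>0,
\]
is the odd Jacobi theta function.

Sklyanin \cite{S} introduced $L$ as one of the four generators of his
algebra. Up to conjugation, it is also the Hamiltonian of two particles in
the Ruijsenaars model \cite{R}. In the limit $\gamma\to0$ it gives rise to
the Lam\'e operator $-d^2/d\lambda^2+m(m+1)\wp(\lambda)$, which is
classically known to commute with a differential operator of order $2m+1$.

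Krichever and Zabrodin \cite{KZ} proved that $L$ is a finite gap operator
by constructing its double Bloch eigenfunctions. Felder and Varchenko
obtained these eigenfunctions from the Bethe ansatz in \cite{FV1}, and
determined the centralizer of $L$ in \cite{FV2}. For later work on the
spectral curve, see \cite{Z1}, \cite{Z2}, \cite{C2}.

To state the result of \cite{FV2}, denote by $D_\gamma$ the algebra of
operators $\psi(\lambda)\mapsto\sum_{j\in\Z}B_j(\lambda)\psi(\lambda+j\gamma)$,
where the sum is finite and the $B_j$ are meromorphic of period $1$. The
\emph{degree} of a nonzero operator is the largest $j$ with $B_j\neq0$. Its
\emph{length} is the difference between the largest and the smallest such
$j$.

\begin{thm}[\cite{FV2}, Theorem 1.2]\label{tmain}
For irrational $\gamma$, the centralizer $A$ of $L$ in $D_\gamma$ is
commutative, and is generated by $L$ together with an operator $N$ of
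degree $2m+1$ and length $4m+2$. There is a polynomial $P$ of degree $2m+1$
such that $X\mapsto L$, $Y\mapsto N$ induces an isomorphism
\[
\C[X,Y]/(Y^2-P(X^2))\longrightarrow A.
\]
\end{thm}

The substance of the theorem lies in two facts about the elements of $A$
that change sign under $\lambda\mapsto-\lambda$: there is one of degree
$2m+1$, and there is no nonzero one of smaller degree. In \cite{FV2}, both
are derived from an explicit family of operators $M_l$. A theta function
identity shows that $M_l$ commutes with $L$. Operators of small degree are
then excluded by expanding them in the $M_l$, using the zeros and poles of
the explicit coefficients.

In this paper both facts are read off from the powers of $L$. The lower
bound holds because the coefficient of the zero shift in $L^{2m}$ has a
pole which the lower powers lack. For existence, we take an odd polynomial
$f$ of degree at most $2m+1$ and keep only the positive shifts in $f(L)$.
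The commutator of this operator with $L$ is an odd elliptic function with
simple poles, and it vanishes as soon as $m$ of its residues do. Since $f$
has $m+1$ coefficients, this can be achieved with $f\neq0$. We use only the
parity, zeros and multipliers of $\theta$, and the fact that an elliptic
function with at most one simple pole is constant.

Several ingredients have earlier sources. Truncating powers of an operator
is the usual construction of the Toda and Volterra hierarchies. The idea of
producing commuting operators from a bound on the poles of the resulting
commutators is used by Krichever \cite{K} and by Krichever and Shiota
\cite{KS}; see \cite{W} for related arguments for the KdV hierarchy. In
\cite{K} and \cite{KS} the bound comes from the construction of a formal
wave function and its dual. Here we get it by applying $f(L)$ to even
polynomials, and it is sharp enough to give the degree of $N$. The
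invariant space of functions used in this step is a simpler relative of one
used by Chalykh \cite{C1}, \cite{C2}. The principle that operators
preserving regular functions have coefficients with simple poles is
familiar from Hecke algebras \cite{GKV}, \cite{Ra}. Lemma \ref{llead} and
the final deduction of the theorem from the two facts follow \cite{FV2},
and are proved again below.

Theorem \ref{tmain} is proved in Sections \ref{snot} and \ref{smain}. The
last section is a supplement, on which this proof does not depend. It shows
that the properties of the operators $M_l$, which are proved in \cite{FV2}
with the help of Bethe eigenfunctions, also admit a short derivation.

\begin{thm}[cf.\ \cite{FV2}, Theorem 1.3]\label{tfamily}
The operators
\[
M_l\psi(\lambda)=\sum_{k=0}^m c_k(\lambda/\gamma,l)\,
\psi(\lambda+(l-m+2k)\gamma),\qquad l\in\C,
\]
with coefficients given by \eqref{eck} below, commute with $L$ and with one
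another. The operator $N$ is a constant multiple of $M_{m+1}-M_{-m-1}$ and,
if $m\geq1$, $L$ is a constant multiple of $M_{m-1}$. For generic $l,l'$,
\begin{align*}
LM_l&=\frac{\theta(\gamma(l-m))}{\theta(\gamma l)}M_{l+1}
+\frac{\theta(\gamma(l+m))}{\theta(\gamma l)}M_{l-1},\\
M_{l'}M_l&=\sum_{k=0}^m c_k(l,l')\,M_{l+l'-m+2k}.
\end{align*}
\end{thm}

\section{Elliptic numbers and walks}\label{snot}
As in \cite{FV2}, we work with the variable $x=\lambda/\gamma$ and set
\[
[x]=\frac{\theta(\gamma x)}{\theta(\gamma)},\qquad
\omega=\frac1\gamma,\qquad \omega'=\frac\tau\gamma,\qquad
\Lambda=\Z\omega+\Z\omega'.
\]
The entire function $[x]$ is odd, its zeros are simple and form the lattice
$\Lambda$, and
\[
[x+\omega]=-[x],\qquad [x+\omega']=-e^{-\pi i\tau-2\pi i\gamma x}[x].
\]
Elliptic functions are taken with respect to $\Lambda$. The irrationality
of $\gamma$ has two consequences: $[n]\neq0$ for all integers $n\neq0$, and
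a meromorphic function with periods $1$ and $\omega$ is constant.

Let $T_j\psi(x)=\psi(x+j)$. An element of $D_\gamma$ is now a finite sum
$B=\sum_jB_j(x)T_j$ with $\omega$-periodic coefficients, and
\[
L=a(x)T_1+b(x)T_{-1},\qquad a(x)=\frac{[x-m]}{[x]},\qquad
b(x)=a(-x)=\frac{[x+m]}{[x]}.
\]
With the convention $\deg0=-\infty$, we have $\deg BC=\deg B+\deg C$, and
$\deg f(L)=\deg f$ for every polynomial $f$.

Multiplying out, we see that the coefficient $(L^n)_j$ of $T_j$ in $L^n$ is
a sum over the walks in $\Z$ from $0$ to $j$ with $n$ steps $\pm1$. Each
walk contributes the product of the weights of its steps, where
\[
k\to k+1\ \text{ has weight } a(x+k),\qquad
k\to k-1\ \text{ has weight } b(x+k).
\]
In particular, $(L^n)_j=0$ unless $j\equiv n\bmod 2$, and the poles of
$(L^n)_j$ lie in $\Z+\Lambda$. Translation by $\omega'$ multiplies $a$ by
$\mu=e^{2\pi i\gamma m}$ and $b$ by $\mu^{-1}$, so it multiplies $(L^n)_j$
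by $\mu^j$.

\section{The centralizer of the $q$-Lam\'e operator}\label{smain}

\begin{definition}
The \emph{reflection} of $B=\sum_jB_j(x)T_j$ is $B^*=\sum_jB_j(-x)T_{-j}$.
We call $B$ \emph{symmetric} if $B^*=B$ and \emph{antisymmetric} if
$B^*=-B$.
\end{definition}

Reflection is conjugation by $\psi(x)\mapsto\psi(-x)$. It is therefore an
automorphism of $D_\gamma$, and it preserves $A$ because $L^*=L$. A nonzero
symmetric or antisymmetric operator has degree $d\geq0$ and length $2d$.

\begin{lemma}\label{llead}\
\begin{enumerate}
\item[(i)] If $B,C\in A$ are nonzero and have the same degree $d$, then
$\deg(B-cC)<d$ for some $c\in\C$.
\item[(ii)] Every $B\in A$ can be written as $f(L)+R$, where $f$ is a
polynomial and $\deg R<0$. If $B$ is symmetric, then $B=f(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The coefficient of $T_{d+1}$ in $BL=LB$ gives
$B_d(x)a(x+d)=a(x)B_d(x+1)$, and $C_d$ obeys the same equation. So
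$B_d/C_d$ has periods $1$ and $\omega$, and is constant.

(ii) Apply (i) repeatedly with $C=L^d$, until the degree is negative. If
$B$ is symmetric, then $R$ is symmetric of negative degree, hence zero.
\end{proof}

The lower bound for the degree of $N$ comes from the coefficient of $T_0$
in the powers of $L$.

\begin{proposition}\label{plower}
A nonzero antisymmetric operator $K\in A$ has degree at least $2m+1$.
\end{proposition}

\begin{proof}
Suppose not. After multiplying $K$ by a power of $L$, we may assume that
$\deg K=2m$. Write $K=f(L)+R$ with $\deg f=2m$ and $\deg R<0$. Then
\[
0=K+K^*=2f(L)+R+R^*,
\]
so the coefficient of $T_0$ in $f(L)$ vanishes. This is absurd for $m=0$,
since $f$ is then a nonzero constant.

Let $m\geq1$. The weights $a(x+k)$, $b(x+k)$ are regular at $x=m$ unless
$k=-m$. Only one walk from $0$ to $0$ with at most $2m$ steps visits $-m$:
it makes $m$ steps down and then $m$ steps up. Its contribution is
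\[
\prod_{k=0}^{m-1}b(x-k)\cdot a(x-m)\cdot\prod_{k=1}^{m-1}a(x-k).
\]
This has a pole at $x=m$, because $a$ has a pole at $0$, while
$b(1),\dots,b(m)$ and $a(1),\dots,a(m-1)$ are finite and nonzero. Thus
$(L^{2m})_0$ has a pole at $x=m$, and $(L^n)_0$ is regular there for
$n<2m$. So the coefficient of $T_0$ in $f(L)$ has a pole, a contradiction.
\end{proof}

The existence of $N$ comes from the coefficient of $T_1$.

\begin{lemma}\label{lpoles}
Let $B=f(L)$, where $f$ is an odd polynomial of degree at most $2m+1$. Then
$h(x)=B_1(x)b(x+1)$ is an elliptic function. Its poles are simple and lie
in $\{-m,\dots,m\}+\Lambda$.
\end{lemma}

\begin{proof}
By Section \ref{snot}, $h$ is elliptic and its poles lie in $\Z+\Lambda$.
It is therefore enough to show that $h(x)\prod_{k=-m}^m(x+k)$ is regular at
the integers.

Let $V$ be the space of even meromorphic functions that are regular at all
integers. If $\psi\in V$, then $L\psi$ is even, is regular at the nonzero
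integers, and has at most a simple pole at $0$. An even function cannot
have a simple pole at $0$, so $L\psi\in V$. Hence $B$ preserves $V$. In
particular, the functions $B(x^{2r})=\sum_iB_i(x)(x+i)^{2r}$, $r\geq0$, are
regular at the integers.

Let $J$ be the set of odd integers $j\neq1$ with $|j|\leq2m+1$, so that
$B_i=0$ for $i\notin J\cup\{1\}$. Define polynomials $e_r(x)$ by
\[
\prod_{j\in J}\bigl(y^2-(x+j)^2\bigr)=\sum_re_r(x)\,y^{2r}.
\]
This product vanishes at $y=x+i$ for each $i\in J$. Therefore
\[
\sum_re_r(x)\,B(x^{2r})=B_1(x)\prod_{j\in J}(1-j)(2x+1+j)
=c\,\frac{B_1(x)}{x+1}\prod_{k=-m}^{m+1}(x+k),
\]
with a constant $c\neq0$. The left-hand side is regular at the integers,
and so is the function
\[
\frac{x+1}{[x+1]}\cdot\frac{[x+m+1]}{x+m+1}.
\]
The product of the two is $c\,h(x)\prod_{k=-m}^m(x+k)$.
\end{proof}

\begin{proposition}\label{pexist}
There is an antisymmetric operator $N\in A$ of degree $2m+1$ which involves
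only shifts $T_j$ with $j$ odd.
\end{proposition}

\begin{proof}
Let $f$, $B$ and $h$ be as in Lemma \ref{lpoles}. Only odd shifts occur in
$B$, so $B=B_++B_-$, where $B_+=\sum_{j>0}B_jT_j$ and $B_-=B_+^*$. Since
$B$ commutes with $L$,
\[
B_+L-LB_+=-(B_-L-LB_-).
\]
The left-hand side contains no negative shifts, and the right-hand side no
positive ones. Both are therefore multiplication by a function $F$, and the
equation says that $F(x)=-F(-x)$. Taking the coefficient of $T_0$ on the
left, we find
\[
F(x)=B_1(x)b(x+1)-b(x)B_1(x-1)=h(x)-h(x-1).
\]
By Lemma \ref{lpoles}, $F$ is elliptic, and its poles are simple and lie in
$\{-m,\dots,m+1\}+\Lambda$. As $F$ is odd and regular at $-m-1$, it is also
regular at $m+1$.

Now $F$ depends linearly on $f$, which ranges over a space of dimension
$m+1$. So we can choose $f\neq0$ such that the residues of $F$ at
$1,\dots,m$ vanish. Then $F$ is regular at $\pm1,\dots,\pm m$, and has at
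most one simple pole modulo $\Lambda$. It is thus constant and, being odd,
zero.

For this $f$, both $B_+$ and $B_-$ commute with $L$. The operator
$N=B_+-B_-$ is a nonzero antisymmetric element of $A$ of degree
$\deg f\leq2m+1$. Equality holds by Proposition \ref{plower}.
\end{proof}

Theorem \ref{tmain} now follows. Being antisymmetric, $N$ has length
$4m+2$. Any nonzero antisymmetric element of $A$ has degree $d\geq2m+1$, and
by Lemma \ref{llead}(i) we can lower its degree by subtracting a multiple of
the antisymmetric operator $L^{d-2m-1}N$. By induction, it has the form
$v(L)N$ for a polynomial $v$. The symmetric elements of $A$ are polynomials
in $L$ by Lemma \ref{llead}(ii). Splitting into symmetric and antisymmetric
parts, we conclude that each element of $A$ has a unique expression
\[
u(L)+v(L)N,\qquad u,v\in\C[X].
\]
In particular $A$ is generated by $L$ and $N$, and is commutative.

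The operator $N^2$ is symmetric of degree $4m+2$, so $N^2=Q(L)$ with
$\deg Q=4m+2$. It involves only even shifts, whereas the shifts in $L^n$
have the parity of $n$. Hence the odd part of $Q$ is zero, and
$Q(X)=P(X^2)$ with $\deg P=2m+1$. The resulting homomorphism
$\C[X,Y]/(Y^2-P(X^2))\to A$ sends the basis $X^n$, $X^nY$ $(n\geq0)$ to the
basis $L^n$, $L^nN$. This proves Theorem \ref{tmain}.\qed

\medskip
\noindent\emph{Remark.} The proof of Proposition \ref{plower} also shows
that $A=\C[L]$ if the coupling $m$ is replaced by a complex number outside
$\Z+\Lambda$. In that case $a$ has a pole at $0$, and $a$, $b$ are finite
and nonzero at all other integers. The argument, applied at $x=n$, then
excludes antisymmetric elements of degree at most $2n$ for every $n\geq1$.

\section{The operators $M_l$}\label{sfamily}
Here we prove Theorem \ref{tfamily}. Let $[n]!=[1][2]\cdots[n]$. For
$0\leq k\leq m$, put
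\[
p_k(x)=\prod_{i=k+1}^m[x+i]\prod_{i=m-k+1}^m[x-i].
\]
The operators found in \cite{FV2} are $M_l=\sum_{k=0}^mc_k(x,l)T_{l-m+2k}$,
where
\begin{equation}\label{eck}
c_k(x,l)=\frac{(-1)^k[m]!}{[k]!\,[m-k]!}\;
\frac{p_k(x)\,p_k(l)\,[x+l-m+2k]}{\prod_{i=k-m}^{k}[x+l+i]}.
\end{equation}
The function $c_k$ is symmetric in $x$ and $l$ and is $\omega$-periodic in
each of them. Moreover $c_{m-k}(-x,-l)=c_k(x,l)$, so that $M_l^*=M_{-l}$.
We will use Weierstrass' three-term identity \cite[\S20.53]{WW}: with
$[u\pm v]=[u+v][u-v]$,
\begin{equation}\label{eW}
[u\pm\alpha][v\pm\beta]-[u\pm\beta][v\pm\alpha]=[u\pm v][\alpha\pm\beta].
\end{equation}

\begin{lemma}\label{lcomm}
$M_lL=LM_l$ for all $l\in\C$.
\end{lemma}

\begin{proof}
By continuity we may take $l$ generic. Write $c_k(x)=c_k(x,l)$ and
$c_{-1}=c_{m+1}=0$. For $0\leq k\leq m+1$, set $n=m+1-k$, $s=x+l$ and
$y=s+k-n$. We have to show that the coefficient of $T_{l+k-n}$ in
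$M_lL-LM_l$, namely
\[
E=c_k(x)b(y+1)-b(x)c_k(x-1)+c_{k-1}(x)a(y-1)-a(x)c_{k-1}(x+1),
\]
is zero. Let $q(x)=p_k(x)/[x-n]=p_{k-1}(x)/[x+k]$, where only the first
expression is used for $k=0$ and only the second for $k=m+1$. With
\[
G=\frac{(-1)^k[m]!}{[k]!\,[n]!}\;\frac{q(x)q(l)}{[x]\prod_{i=-n}^k[s+i]},
\]
formula \eqref{eck} gives
\begin{align*}
c_k(x)b(y+1)&=G\,[n][l-n]\cdot[x][x-n][s-n][s+2k],\\
b(x)c_k(x-1)&=G\,[n][l-n]\cdot[x+k][x-k-n][s+k][y],\\
c_{k-1}(x)a(y-1)&=-G\,[k][l+k]\cdot[x][x+k][s+k][s-2n],\\
a(x)c_{k-1}(x+1)&=-G\,[k][l+k]\cdot[x-n][x+k+n][s-n][y].
\end{align*}
Apply \eqref{eW} with $u=x-n/2$, $v=s+k-n/2$, $\alpha=n/2$, $\beta=k+n/2$.
It shows that the first line minus the second equals $G$ times
\[
[n][l-n]\,[k][l+k]\,[k+n][x+y].
\]
This product is invariant under the substitution $(k,n)\mapsto(-n,-k)$,
except for the factor $[k+n]$, which changes sign. The same substitution,
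with $G$ kept fixed, turns the first two right-hand sides into the last
two. Hence $E=0$.
\end{proof}

Thus $M_l\in A$ for $l\in\Z$. The operator $M_{m+1}-M_{-m-1}$ is
antisymmetric, and has degree $2m+1$ since $p_m(m+1)=[m]!\neq0$. By
Lemma \ref{llead}(i) and Proposition \ref{plower}, it is proportional to
$N$. For $m\geq1$ we have $p_k(m-1)=0$ when $k\geq2$, and the two remaining
coefficients in \eqref{eck} give $M_{m-1}=\frac{[2m-1]!}{[m-1]!}L$.

Next, write
\[
M_lM_{l'}-M_{l'}M_l=\sum_{r=0}^{2m}C_r(x,l,l')\,T_{l+l'-2m+2r}.
\]
The meromorphic functions $C_r$ are $\omega$-periodic in $l$ and in $l'$,
and vanish for $l,l'\in\Z$ because $A$ is commutative. For fixed
$x\notin\R+\Lambda$, they are holomorphic in $(l,l')$ near $\R^2$ and
vanish on the dense subset $(\Z+\Z\omega)^2$ of $\R^2$. So they vanish
identically, and the $M_l$ commute pairwise.

Finally, as Zabrodin observed in \cite{Z1}, the symmetry of $c_k$ means
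that $(M_l\psi)(x)=(M_x\psi)(l)$ for every $\psi$. Let $B=\sum_jB_j(x)T_j$
be a finite sum, with complex shifts allowed, that commutes with all $M_l$.
Then, for generic $x$ and $l$,
\begin{align*}
(BM_l\psi)(x)&=(M_lB\psi)(x)=(M_xB\psi)(l)=(BM_x\psi)(l)\\
&=\sum_jB_j(l)\,(M_x\psi)(l+j)=\sum_jB_j(l)\,(M_{l+j}\psi)(x).
\end{align*}
The cases $B=L$ and $B=M_{l'}$ are the two relations of
Theorem \ref{tfamily}.\qed

\medskip
\noindent\emph{Remark.} The commutativity of the $M_l$ and these two
relations are identities between functions that are also meromorphic in
$\gamma$. They extend by analytic continuation from irrational $\gamma$ to
all complex $\gamma$ for which their terms are defined.

\begin{thebibliography}{GKV}

\bibitem[C1]{C1} O. Chalykh, \emph{Macdonald polynomials and algebraic
integrability}, Adv. Math. 166 (2002), 193--259; arXiv:math/0212313.

\bibitem[C2]{C2} O. Chalykh, \emph{Bethe ansatz for the Ruijsenaars model
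of $BC_1$-type}, SIGMA 3 (2007), 028; arXiv:math/0702676.

\bibitem[FV1]{FV1} G. Felder and A. Varchenko, \emph{Algebraic Bethe ansatz
for the elliptic quantum group $E_{\tau,\eta}(sl_2)$}, Nuclear Phys. B 480
(1996), 485--503.

\bibitem[FV2]{FV2} G. Felder and A. Varchenko, \emph{Algebraic
integrability of the two-body Ruijsenaars operator}, Funct. Anal. Appl. 32
(1998), 81--92; arXiv:q-alg/9610024.

\bibitem[GKV]{GKV} V. Ginzburg, M. Kapranov and E. Vasserot, \emph{Residue
construction of Hecke algebras}, Adv. Math. 128 (1997), 1--19.

\bibitem[K]{K} I. Krichever, \emph{Characterizing Jacobians via trisecants
of the Kummer variety}, Ann. of Math. 172 (2010), 485--516;
arXiv:math/0605625.

\bibitem[KS]{KS} I. Krichever and T. Shiota, \emph{Abelian solutions of the
soliton equations and geometry of abelian varieties}, arXiv:0804.0794.

\bibitem[KZ]{KZ} I. Krichever and A. Zabrodin, \emph{Spin generalization of
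the Ruijsenaars--Schneider model, non-abelian 2D Toda chain and
representations of Sklyanin algebra}, Russian Math. Surveys 50 (1995),
1101--1150; arXiv:hep-th/9505039.

\bibitem[Ra]{Ra} E. M. Rains, \emph{Elliptic double affine Hecke algebras},
SIGMA 16 (2020), 111; arXiv:1709.02989.

\bibitem[R]{R} S. N. M. Ruijsenaars, \emph{Complete integrability of
relativistic Calogero--Moser systems and elliptic function identities},
Comm. Math. Phys. 110 (1987), 191--213.

\bibitem[S]{S} E. K. Sklyanin, \emph{Some algebraic structures connected
with the Yang--Baxter equation. Representations of quantum algebras},
Funct. Anal. Appl. 17 (1983), 273--284.

\bibitem[W]{W} R. Weikard, \emph{On rational and periodic solutions of
stationary KdV equations}, Doc. Math. 4 (1999), 109--126.

\bibitem[WW]{WW} E. T. Whittaker and G. N. Watson, \emph{A course of modern
analysis}, 4th ed., Cambridge University Press, 1927.

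\bibitem[Z1]{Z1} A. Zabrodin, \emph{On the spectral curve of the difference
Lam\'e operator}, arXiv:math/9812161.

\bibitem[Z2]{Z2} A. Zabrodin, \emph{Finite-gap difference operators with
elliptic coefficients and their spectral curves}, arXiv:math/9910097.

\end{thebibliography}
\end{document}
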